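\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
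\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Pfin}{\mathcal P_{\mathrm{fin}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{E-variables for constrained hypotheses:\\ relaxed integrability and pointwise closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsson, Ramdas and Ruf represented the e-variables of a hypothesis generated by constraints through a weak closure of the cone of constraint functions. Their theorem requires every constraint to be integrable under the null. We remove this requirement, for arbitrary constraint sets on arbitrary measurable spaces, which solves a problem they left open. We also give a description that involves neither measures nor a topology, and we show that no topology fixed in advance can work. We then determine when the weak closure can be made explicit. For strictly feasible moment bounds on a countable, pointwise bounded class of nonnegative Borel functions, each of three representations (by mixtures, by the pointwise closure, by a single sequential limit) holds for all bounds if and only if the class is locally Glivenko--Cantelli. The mixture representation extends to uncountable classes combined with finitely many arbitrary constraints. As applications we find all e-variables for two-sided and multivariate sub-$\psi$ distributions, and we confirm a conjecture on minimal complete classes.
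\end{abstract}

\section{Introduction}

Let $\Xcal$ be a measurable space and $\Pcal$ a set of probability measures on it, the null hypothesis. Its set of e-variables is
\[
\Ecal=\Big\{h\colon\Xcal\to[0,\infty]\text{ measurable}\colon \int h\,d\mu\le1\text{ for all }\mu\in\Pcal\Big\}.
\]
A level-$\alpha$ test divided by $\alpha$ is an e-variable, so a description of $\Ecal$ also describes all valid tests. We study hypotheses given by inequalities $\int g\,d\mu\le0$, where $g$ ranges over a set $\Phi$ of measurable functions.

The main theorem of \citet[Theorem~2.2]{LRR} says that, up to negligible sets, the e-variables are the nonnegative functions $1+f$ with $f$ in a certain weak closure of the functions dominated by conic combinations of $\Phi$. Two questions remain after this theorem.

The first concerns integrability. The theorem excludes from the null any $\mu$ with $\int g\,d\mu=-\infty$ for some $g\in\Phi$, although such a $\mu$ satisfies the inequality. Admitting these measures gives the \emph{relaxed} hypothesis. \citet[Section~9]{LRR} show that this leaves $\Ecal$ unchanged when $\Phi$ is finite and can change it otherwise, and they ask for a characterization for general $\Phi$. Theorem~\ref{T_main} provides one, without assumptions, and contains their theorem as a special case.

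The second question is what the closure contains. One would like to replace it by pointwise limits, or better still by mixtures of constraint functions. We show that this is governed by the uniform law of large numbers. Theorem~\ref{T_mix} gives a mixture representation for strictly feasible Glivenko--Cantelli constraints with an integrable lower bound, together with finitely many arbitrary constraints. Theorem~\ref{T_iff} shows that without the Glivenko--Cantelli property there are moment bounds for which the pointwise closure is too large, while the set of sequential limits is too small.

Explicit representations were known for finite-dimensional constraints \citep{C24,LRR,C26}, for one-sided sub-$\psi$ and group-invariant distributions \citep{LRR}, and for monotone and unimodal distributions \citep{WR}. The pointwise bipolar theorem of \citet{BK} concerns $\liminf$-closed sets of nonnegative functions on $\sigma$-compact metric spaces, under a regularity assumption. Our proofs use several classical ideas. Combining the Hahn--Banach theorem with Daniell's condition is standard; see \citet{CKT}. So is the existence of multipliers under strict feasibility; see \citet{Sh}. Lemma~\ref{L_richter} is a version, for infinitely many constraints, of the reduction to finitely supported measures due to \citet{Ri}. Theorem~\ref{T_iff} is modeled on the characterizations of Banach spaces not containing $\ell^1$ by \citet{OR} and \citet{Ha}, and it relies on theorems of \citet{BFT} and \citet{vH}.

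\paragraph{Paper outline.}
Section~\ref{S_gen} proves the general representation. Sections~\ref{S_gc} and~\ref{S_nec} treat the sufficiency and the necessity of the Glivenko--Cantelli property. Section~\ref{S_psi} covers convex constraints and sub-$\psi$ distributions, and Section~\ref{S_adm} covers admissibility. Section~\ref{S_sum} lists what remains open. The appendix states the less elementary results that we quote.

\paragraph{Notation.}
We write $\Mcal_1$ for the probability measures, $\Lcal$ for the real measurable functions, and $\Lcal_+$ for the nonnegative ones. The set $\cone(\Phi)$ consists of all finite conic combinations, including $0$. Inequalities between functions hold everywhere unless stated otherwise. A measurable set is negligible if it is null under every $\mu\in\Pcal$, and ``q.s.''\ means outside such a set. A finitely supported distribution $\nu$ is a finite convex combination of Dirac measures. For such $\nu$, $\int f\,d\nu$ denotes the corresponding finite sum, whether or not $f$ is measurable. The finitely supported members of $\Pcal$ form the set $\Pfin$. The space $\R^\Xcal$ carries the topology of pointwise convergence.

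\section{Hypotheses with arbitrary integrability}\label{S_gen}

\begin{definition}\label{D_hyp}
Let $\Phi\subset\Lcal$. An \emph{integrability class} for $\Phi$ is a vector space $\Ical\subset\Lcal$ that contains the constants, the functions $g^+$ for $g\in\Phi$, and every $f\in\Lcal$ with $|f|\le|v|$ for some $v\in\Ical$. The hypothesis generated by $(\Phi,\Ical)$ is
\[
\Pcal=\Big\{\mu\in\Mcal_1\colon \Ical\subset L^1(\mu)\text{ and }\int g\,d\mu\in[-\infty,0]\text{ for all }g\in\Phi\Big\}.
\]
\end{definition}

The smallest integrability class gives the relaxed hypothesis. The smallest one containing $\Phi$ gives the hypothesis of \citet[Definition~2.1]{LRR}, which we call \emph{strict}. We say that $\Ical$ is \emph{saturated} if it contains every $f\in\Lcal$ that is integrable under all $\mu\in\Pcal$. Any $\Ical$ can be enlarged to a saturated class without changing $\Pcal$.

Let $\Rcal$ be the set of finite positive measures that integrate every function in $\Ical\cup\Phi$, and set
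\[
\Ncal=\big\{\rho+t\mu\colon \rho\in\Rcal,\ t\ge0,\ \mu\in\Pcal\cup\{0\}\big\}.
\]
This set is closed under addition. The $[0,\infty]$-valued pseudometrics $\int|f-f'|\,d\nu$, $\nu\in\Ncal$, define a topology on $\Lcal$, which need not be a vector topology. The closure of $\Ccal=\cone(\Phi)-\Lcal_+$ in this topology is
\[
\overline\Ccal=\Big\{f\in\Lcal\colon\inf_{g\in\cone(\Phi)}\int(f-g)^+\,d\nu=0\text{ for all }\nu\in\Ncal\Big\}.
\]

Our second description does not mention measures. A \emph{majorizing sequence} is a nonincreasing sequence in $\Ical$ that converges pointwise to $g-1$ for some $g\in\cone(\Phi)$. An example is $(g\vee(-m))-1$, $m\in\N$. A \emph{gauge} is a subset of $\Ical$ that contains at least one term of every majorizing sequence.

\begin{theorem}\label{T_main}
For $f\in\Ical$ the following are equivalent.
\begin{enumerate}
\item $\int f\,d\mu\le0$ for all $\mu\in\Pcal$.
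\item $f\in\overline\Ccal$.
\item For every gauge $S$ and every $\eps>0$ there is $s\in\cone(S)$ with $f\le\eps+s$.
\end{enumerate}
Thus a measurable $h\colon\Xcal\to[0,\infty]$ is an e-variable if and only if $(h\wedge n)-1$ satisfies \textnormal{(ii)}, or equivalently \textnormal{(iii)}, for every $n$. If $\Ical$ is saturated, this holds if and only if $h=1+f$ q.s.\ for some $f\in\overline\Ccal$.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Integrate $f\le g+(f-g)^+$ against $\mu\in\Pcal\subset\Ncal$. This argument applies to every $f\in\overline\Ccal$.

(i)$\Rightarrow$(ii). Fix $\nu=\rho+t\mu\in\Ncal$ and let $\Phi_\nu=\Phi\cap L^1(\nu)$. It suffices to show that $f$ lies in the norm closure of $\cone(\Phi_\nu)-L^1_+(\nu)$ in $L^1(\nu)$. Otherwise, separation gives a bounded $Z\ge0$ such that $\int Zf\,d\nu>0$ and $\int Zg\,d\nu\le0$ for $g\in\Phi_\nu$. The measure $Z\nu$ may violate the remaining constraints, so consider
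\[
\eta=Z\nu+\eps t\mu,
\]
where $\eps>0$ is so small that $\int f\,d\eta>0$. Then $\eta$ integrates $\Ical$, and $\int g\,d\eta\le0$ for $g\in\Phi_\nu$. If $g\in\Phi\setminus\Phi_\nu$, then $t>0$ and $\int g\,d\mu=-\infty$. Since $g^+\in\Ical$, it follows that $\int g\,d\eta=-\infty$. Hence $\eta/\eta(\Xcal)\in\Pcal$, contradicting (i).

(iii)$\Rightarrow$(i). For $\mu\in\Pcal$, the set $\{v\in\Ical\colon\int v\,d\mu\le0\}$ is a gauge, by monotone convergence.

(i)$\Rightarrow$(iii). Fix a gauge $S$, and for $v\in\Ical$ put
\[
p(v)=\inf\{a\in\R\colon v\le a+s\text{ for some }s\in\cone(S)\}.
\]
The sequence $(v-m)^+-1$ is majorizing, so $p(v)\le m+1$ for some $m$. Suppose that $p(f)>0$. From $p(f)\le p(v)+p(f-v)$ we see that $p$ is real-valued, and it is sublinear. The Hahn--Banach theorem gives a linear functional $L\le p$ with $L(f)>0$. It is positive, $L(1)=1$, and $L\le0$ on $S$.

If $r_m\downarrow0$ pointwise in $\Ical$, then $(kr_m-1)_m$ is majorizing for each $k\in\N$, and so $L(r_m)\downarrow0$. Therefore $\mu(A)=L(\bm1_A)$ is a probability measure. It represents $L$ on bounded functions by uniform approximation, and on every nonnegative $v\in\Ical$ because $L((v-m)^+)\downarrow0$. For $g\in\Phi$ the sequence $(k(g\vee(-m))-1)_m$ is majorizing, so $\int g\,d\mu\le1/k$ for every $k$. Thus $\mu\in\Pcal$ and $\int f\,d\mu>0$, contradicting (i).

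The first statement about $h$ follows by monotone convergence. If $\Ical$ is saturated and $h\in\Ecal$, then $f=h\bm1_{\{h<\infty\}}-1$ belongs to $\Ical$ and satisfies (i), and $h=1+f$ q.s. The converse follows from the first step of the proof.
\end{proof}

\begin{remark}
For a strict hypothesis with saturated $\Ical$, the class $\Ical$ is the space $\Lcal^\Phi$ of \citet{LRR}, and $\Ncal=\Rcal$ is the positive cone of their space $\Mcal^\Phi$. Apply (ii) with $\nu=|\eta_1|+\dots+|\eta_k|$, where $\eta_j\in\Mcal^\Phi$. It shows that $f$ is a $\sigma(\Lcal^\Phi,\Mcal^\Phi)$-limit of functions $f\wedge g$ with $g\in\cone(\Phi)$. This recovers their Theorem~2.2.
\end{remark}

For countable $\Phi$ there is also a direct reduction to the strict case. Call $g\in\Phi$ \emph{inactive} if $\int g\,d\mu=-\infty$ for some $\mu$ in the relaxed hypothesis.

\begin{proposition}\label{P_count}
Let $\Phi=\{g_1,g_2,\dots\}$, and form $\Phi'$ by replacing each inactive $g_j$ with $-g_j^+$. Then the relaxed hypothesis $\Pcal$ of $\Phi$ and the strict hypothesis $\Pcal'$ of $\Phi'$ have the same e-variables.
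\end{proposition}

\begin{proof}
We have $\Pcal\subset\Pcal'$, with equality if no constraint is inactive. Otherwise, choose for each inactive $g_j$ some $\mu_j\in\Pcal$ with $\int g_j\,d\mu_j=-\infty$. Let $\mu_*$ be the mixture of these measures with weights proportional to $2^{-j}/(1+\sum_{i\le j}\int g_i^+\,d\mu_j)$. Every $g_i^+$ is $\mu_*$-integrable. Hence $\mu_*\in\Pcal$, and each inactive constraint has $\mu_*$-integral $-\infty$. It follows that $(1-t)\mu+t\mu_*\in\Pcal$ for $\mu\in\Pcal'$ and $t\in(0,1)$. So $(1-t)\int h\,d\mu\le1$ for $h\in\Ecal$, and we let $t\downarrow0$.
\end{proof}

In the strict case our topology depends only on $\Ical$. In the relaxed case it depends on $\Pcal$, and we now show that no fixed topology can take its place. Put
\[
H_\mu=\Big\{f\in\Lcal\colon \int f^+\,d\mu<\infty,\ \int f\,d\mu\le0\Big\},\qquad\mu\in\Mcal_1.
\]
Suppose that, in some topology, the closure of $\Ccal$ consists for every $\Phi$ of functions with nonpositive expectation under the relaxed hypothesis. Taking $\Phi=H_\mu$ shows that each $H_\mu$ must be closed.

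\begin{theorem}\label{T_notop}
On $\Xcal=\mathbb Z$ there is a set $\Phi$ of functions bounded above whose relaxed hypothesis charges every point and has a bounded e-variable $h$ with the following property. In every topology on $\Lcal$ in which all $H_\mu$ are closed, some closed convex cone contains $\Ccal$ but not $h-1$.
\end{theorem}

\begin{proof}
Let $\nu=\sum_{k\ge1}2^{-k}\delta_{-k}$ and $u=1-2\cdot\bm1_{\{0\}}$. Let $\Qcal$ be generated by the bounded constraints $\phi_k=\bm1_{\{-k\}}-2^{-k}\bm1_{[k,\infty)}$, $k\in\N$. It contains $\delta_0$, $\delta_1$, and the normalizations $\mu_n$ of $\delta_n+\sum_{k\le n}2^{-k}\delta_{-k}$. Set
\[
\Phi=\{\phi_k\colon k\in\N\}\cup\Big\{u-r\colon r\in\Lcal_+,\ \int r\,d\nu=\infty\Big\}.
\]
If $\mu\in\Qcal$, then $2^k\mu(\{-k\})\to0$. For a sufficiently sparse sequence $(k_j)$, the function $r=\sum_j2^{k_j}\bm1_{\{-k_j\}}$ therefore has infinite $\nu$-integral and arbitrarily small $\mu$-integral. So the relaxed hypothesis is $\{\mu\in\Qcal\colon\int u\,d\mu\le0\}$. Its members $(\delta_0+\mu_n)/2$ charge every point, and $h=1+u$ is an e-variable.

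Consider the closed convex cones
\[
\Kcal_1=\bigcap_{\mu\in\Qcal}H_\mu,\qquad \Kcal_2=\bigcap_{x\in\mathbb Z,\ 0<t\le1}H_{t\nu+(1-t)\delta_x}.
\]
Letting $t\downarrow0$ shows that $\Kcal_2$ consists of the nonpositive functions and of those $f\in H_\nu$ with $\int f\,d\nu=-\infty$. Every $f\in\Kcal_1$ has $\int f^+\,d\nu<\infty$. Indeed, otherwise $\int f^+\,d\mu_n\to\infty$, and $f^+$ is not integrable under some countable mixture of the $\mu_n$, which belongs to $\Qcal$. Hence $\Kcal_1+\Kcal_2\subset\Kcal_1\cup\Kcal_2$, and the union is a closed convex cone. It contains $\Ccal$, since $\phi_k\in\Kcal_1$ and $u-r\in\Kcal_2$. Finally, $u\notin\Kcal_1$ because $\delta_1\in\Qcal$, and $u\notin\Kcal_2$ because $u$ is bounded and $u(1)>0$.
\end{proof}

In this example every constraint $u-r$ is inactive, as mixtures of the measures $(\delta_0+\mu_n)/2$ show. Since $h$ is not an e-variable for $\Qcal$, Proposition~\ref{P_count} fails for uncountable $\Phi$.

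\section{Glivenko--Cantelli constraint sets}\label{S_gc}

\begin{definition}
A class $\Fcal\subset\Lcal$ is \emph{Glivenko--Cantelli on} a measurable set $A$ if it is uniformly bounded on $A$ and, for every $\mu\in\Mcal_1$ with $\mu(A)=1$, the empirical measures $\hat\mu_n$ of an i.i.d.\ sample from $\mu$ satisfy
\[
\sup_{f\in\Fcal}\Big|\int f\,d\hat\mu_n-\int f\,d\mu\Big|\to0\quad\text{almost surely.}
\]
It is \emph{locally Glivenko--Cantelli} if it is Glivenko--Cantelli on each set of some sequence $A_m\uparrow\Xcal$.
\end{definition}

Examples are countable bounded VC classes, pointwise bounded equicontinuous classes on $\R^d$, and all pointwise bounded classes on a countable set.

Let $\Pcal$ be as in Definition~\ref{D_hyp}, on an arbitrary measurable space. Suppose that $\Phi=\{g_1,\dots,g_\ell\}\cup\Phi_1$, where $\ell\ge0$, the $g_i$ are arbitrary, and
\begin{itemize}
\item[(A1)] $\Phi_1$ is locally Glivenko--Cantelli;
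\item[(A2)] there is a nonnegative $w\in\Ical$ with $g\ge-w$ for all $g\in\Phi_1$;
\item[(A3)] there is $\mu_0\in\Pcal$ with $\sup_{g\in\Phi_1}\int g\,d\mu_0<0$.
\end{itemize}
No integrable upper envelope is required. Let $K$ be the closure of $\Phi_1$ in $\R^\Xcal$, which is compact by (A1). Write $\bm g=(g_1,\dots,g_\ell)$ and $D=\cone(\bm g(\Xcal))+\R^\ell_+$, and define
\[
\Xcal^*=\{x\in\Xcal\colon-\bm g(x)\in D\}.
\]
This is the preimage under $\bm g$ of the linear space $D\cap(-D)$, so it is measurable. It consists exactly of the points charged by some finitely supported $\nu$ with $\int\bm g\,d\nu\le0$. If $\ell=0$, then $\Xcal^*=\Xcal$.

\begin{theorem}\label{T_mix}
Assume \textnormal{(A1)--(A3)}. Then $\Xcal\setminus\Xcal^*$ is negligible, and $\Pcal$ and $\Pfin$ have the same e-variables. These are exactly the measurable $h\colon\Xcal\to[0,\infty]$ such that
\begin{equation}\label{eq_mix}
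h(x)\le1+\sum_{i=1}^\ell a_ig_i(x)+\int_Kk(x)\,\pi(dk),\qquad x\in\Xcal^*,
\end{equation}
for some $a\in\R^\ell_+$ and some finite positive Radon measure $\pi$ on $K$.
\end{theorem}

In particular, if the relaxed hypothesis satisfies the assumptions, then it has the same e-variables as the strict one. The case $\Phi_1=\emptyset$ gives the descriptions of $\Ecal$ in Theorems~3.1 and~9.2 of \citet{LRR}. In the proofs we assume that $\Phi_1$ is nonempty, replacing it by $\{-1\}$ if necessary.

\begin{lemma}\label{L_richter}
Let $\mu\in\Pcal$ satisfy $\sigma:=\sup_{g\in\Phi_1}\int g\,d\mu<0$, and let $u$ be bounded and measurable. Then there are $\nu_m\in\Pfin$ with $\sup_{g\in\Phi_1}\int g\,d\nu_m<0$ and $\int u\,d\nu_m\to\int u\,d\mu$.
\end{lemma}

\begin{proof}
Let $T_i=g_i$ if $g_i$ is $\mu$-integrable. Otherwise let $T_i=g_i\vee(-M)$, with $M$ so large that $\int T_i\,d\mu\le0$. Then $T\ge\bm g$ and $z:=\int T\,d\mu\le0$. Let $V\subset\R^\ell$ be an affine subspace of least dimension such that $Y=\{T\in V\}$ has full $\mu$-measure. The point $z$ is interior to $\conv T(Y)$ relative to $V$. Otherwise some affine function $b$, nonconstant on $V$, satisfies $b(T)\ge b(z)$ on $Y$. Integrating gives $b(T)=b(z)$ almost surely, contradicting the choice of $V$. So there is a finite set $Y_0\subset Y$ such that $\conv T(Y_0)$ is a neighborhood of $z$ in $V$.

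Take $A_m$ from (A1), and put $\mu_m=\mu(\,\cdot\mid A_m)$ for large $m$. By (A2),
\[
\sup_{g\in\Phi_1}\int g\,d\mu_m\le\frac{\sigma+\int_{\Xcal\setminus A_m}w\,d\mu}{\mu(A_m)}\longrightarrow\sigma.
\]
By (A1) and the law of large numbers, some empirical measure $\eta_m$ of a sample from $\mu_m$ is supported in $Y$ and matches the $\mu_m$-integrals of $u$, $T$ and all $g\in\Phi_1$ to within $1/m$. In particular, $z_m=\int T\,d\eta_m$ lies in $V$ and tends to $z$.

Let $t_m=|z-z_m|^{1/2}+1/m$. For large $m$ there is a distribution $\rho_m$ on $Y_0$ with
\[
\int T\,d\rho_m=z+\frac{1-t_m}{t_m}(z-z_m).
\]
Then $\nu_m=(1-t_m)\eta_m+t_m\rho_m$ satisfies $\int\bm g\,d\nu_m\le\int T\,d\nu_m=z\le0$. Since $t_m\to0$ and $\Phi_1$ is bounded on $Y_0$, the measures $\nu_m$ with $m$ large have the required properties.
\end{proof}

\begin{lemma}\label{L_dom}
Each point of $\Xcal^*$ is charged by a member of $\Pfin$. If $h\colon\Xcal^*\to[0,\infty]$, measurable or not, satisfies $\int h\,d\nu\le1$ for all $\nu\in\Pfin$, then \eqref{eq_mix} holds for some $a$ and $\pi$.
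\end{lemma}

\begin{proof}
Let $\Qcal$ be the convex set of finitely supported distributions $\nu$ with $\int\bm g\,d\nu\le0$. For $\nu\in\Qcal$ define $\phi_\nu\in C(K)$ by $\phi_\nu(k)=\int k\,d\nu$. By (A3) and Lemma~\ref{L_richter}, some $\nu_0\in\Qcal$ has $\max_K\phi_{\nu_0}<0$. For $\nu\in\Qcal$ and small $t>0$ we then have $t\nu+(1-t)\nu_0\in\Pfin$. This proves the first claim and shows that $h$ is finite.

The convex set $\{(\int(h-1)\,d\nu,\phi_\nu)\colon\nu\in\Qcal\}$ in $\R\times C(K)$ is disjoint from the open convex cone $\{(t,\phi)\colon t>0,\ \max_K\phi<0\}$. Separation and the Riesz theorem give $b\ge0$ and a positive Radon measure $\pi$, not both zero, such that
\[
b\int(h-1)\,d\nu\le\int_K\phi_\nu\,d\pi,\qquad\nu\in\Qcal.
\]
Taking $\nu=\nu_0$ rules out $b=0$, so we may take $b=1$. Thus $f=h-1-\int_Kk\,\pi(dk)$ satisfies $\int f\,d\nu\le0$ for all $\nu\in\Qcal$. If $\ell=0$, we are done.

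Otherwise let $C=\conv\bm g(\Xcal^*)$. Choose finitely many points of $\Xcal^*$ whose images affinely span $C$, and some $\nu\in\Qcal$ that charges all of them. Then $\int\bm g\,d\nu$ belongs to $\ri(C)\cap\R^\ell_-$, where $\ri$ denotes relative interior. The function
\[
\varphi(z)=\sup\Big\{\int f\,d\nu\colon\nu\text{ a finitely supported distribution on }\Xcal^*,\ \int\bm g\,d\nu=z\Big\}
\]
is concave on $C$, never equals $-\infty$ there, and is nonpositive on $C\cap\R^\ell_-$. Being finite at a relative interior point, it is finite on $C$. Theorem~\ref{T_kt} gives $a\in\R^\ell_+$ with $\varphi(z)\le a\cdot z$ on $C$. Hence $f(x)\le\varphi(\bm g(x))\le a\cdot\bm g(x)$ for $x\in\Xcal^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_mix}]
For $\mu\in\Pcal$, apply Lemma~\ref{L_richter} to $(1-t)\mu+t\mu_0$ and let $t\downarrow0$. This gives $\int u\,d\mu\le\sup_{\nu\in\Pfin}\int u\,d\nu$ for every bounded measurable $u$. The choices $u=\bm1_{\Xcal\setminus\Xcal^*}$ and $u=h\wedge n$ prove the first two claims. Every e-variable satisfies \eqref{eq_mix} by Lemma~\ref{L_dom}. Conversely, $\int k\,d\nu\le0$ for all $k\in K$ and $\nu\in\Pfin$. So a measurable $h\ge0$ satisfying \eqref{eq_mix} is an e-variable for $\Pfin$, and hence for $\Pcal$.
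\end{proof}

\begin{example}
Neither (A2) nor (A3) can be omitted. We take $\ell=0$ in both cases.

For (A2), we adapt Example~9.1 of \citet{LRR}. On $\N\cup\{0\}$, let the $n$th constraint equal $1-2^n\bm1_{\{n\}}$ on $\N$ and $-1$ at $0$. Then (A1) and (A3) hold. The pointwise limit $k$ gives $1+k=2\cdot\bm1_\N$, which has expectation $2$ under the null distribution $\sum_n2^{-n}\delta_n$.

For (A3), the constraints $\pm(\bm1_{[0,t]}-t)$, $t\in[0,1]$, on $[0,1]$ satisfy (A1) and (A2) and single out the uniform distribution. All mixtures are bounded, whereas some e-variables are essentially unbounded.
\end{example}

\section{Necessity of the Glivenko--Cantelli property}\label{S_nec}

In this section $\Xcal$ is a standard Borel space, and $\Fcal\subset\Lcal_+$ is a countable class with $\sup_{f\in\Fcal}f(x)<\infty$ for each $x$. After adding a constant, this includes all countable uniformly bounded classes. A bounded map $c\colon\Fcal\to\R$ defines the constraints
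\[
\Phi_c=\{f-c(f)\colon f\in\Fcal\},
\]
for which the strict and relaxed hypotheses agree. Let $\Ecal_c$ be the set of e-variables, and $K_c$ the closure of $\Phi_c$ in $\R^\Xcal$. We call $c$ \emph{strictly feasible} if (A3) holds with $\Phi_1=\Phi_c$.

\begin{theorem}\label{T_iff}
The following are equivalent.
\begin{enumerate}
\item $\Fcal$ is locally Glivenko--Cantelli.
\item For every strictly feasible $c$, $\Ecal_c$ consists of the measurable $h\ge0$ dominated by $1+\int k\,\pi(dk)$ for some finite positive Radon measure $\pi$ on $K_c$.
\item For every strictly feasible $c$, $\Ecal_c$ consists of the measurable $h\ge0$ dominated by $1+G$ for some $G$ in the closure of $\cone(\Phi_c)$ in $\R^\Xcal$.
\item For every strictly feasible $c$, each $h\in\Ecal_c$ is dominated by $1+\liminf_ng_n$ for some sequence $(g_n)$ in $\cone(\Phi_c)$.
\end{enumerate}
In this case the sequence in \textnormal{(iv)} can be chosen pointwise convergent and uniformly bounded below, so that $1+\lim_ng_n$ is itself an e-variable.
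\end{theorem}

\begin{proof}
Assume (i). Theorem~\ref{T_mix} gives (ii). Let $\Psi$ be the countable set of rational convex combinations of $\Phi_c$, and $\overline\Psi$ its compact closure in $\R^\Xcal$. A mixture $\int k\,\pi(dk)$ belongs to $\pi(K_c)\overline\Psi$, and hence to the closure of $\cone(\Phi_c)$. Every $G$ in that closure has $\int G\,d\nu\le0$ for $\nu\in\Pfin$. So Theorem~\ref{T_mix} also gives (iii).

For (iv) and the last assertion, it suffices to show that each $G\in\overline\Psi$ is the pointwise limit of a sequence in $\Psi$. Note that $\Psi$ is Glivenko--Cantelli on the same sets $A_m$ as $\Fcal$. Choose a Polish topology generating the $\sigma$-algebra in which the $A_m$ are open and all $f\in\Fcal$ are continuous. By Theorem~\ref{T_bft}, we need only check that every $G\in\overline\Psi$ is of the first Baire class. We use the construction of \citet{Ro}.

Suppose that $G$ is not. Then its restriction to some nonempty closed set $F$ has no point of continuity. So $F$ is covered by the closed sets $\overline{F\cap\{G<\alpha\}}\cap\overline{F\cap\{G>\beta\}}$, with $\alpha<\beta$ rational. By the Baire category theorem, there are $\alpha<\beta$ and a nonempty relatively open $V_\emptyset\subset F$ in which $\{G<\alpha\}$ and $\{G>\beta\}$ are both dense. We may assume $V_\emptyset\subset A_m$ for some $m$. Suppose that nonempty relatively open sets $V_s\subset V_\emptyset$, $s\in\{0,1\}^n$, have been chosen. Pick $x_{s0},x_{s1}\in V_s$ with $G(x_{s0})<\alpha$ and $G(x_{s1})>\beta$. Some $f_{n+1}\in\Psi$ satisfies the same finitely many inequalities. By continuity they persist on the closures of relatively open neighborhoods $V_{s0},V_{s1}$ of these points, which we take of diameter at most $2^{-n}$ and with closures in $V_s$. By completeness, the sets along each infinite branch have a common point. Hence $(f_n)$ is $\sigma$-independent on $A_m$, contradicting Theorem~\ref{T_vh}.

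Now assume that (i) fails. Then, for some $m$, $\Fcal$ is not Glivenko--Cantelli on $A=\{\sup_{f\in\Fcal}f\le m\}$. Theorem~\ref{T_vh} gives $f_n\in\Fcal$ and $\alpha<\beta$ such that for each $J\subset\N$ there is $x_J\in A$ with
\begin{equation}\label{eq_ind}
f_n(x_J)>\beta\quad\text{for }n\in J,\qquad f_n(x_J)<\alpha\quad\text{for }n\notin J.
\end{equation}
Necessarily $0<\alpha<\beta<m$. Put $\gamma=(\alpha+\beta)/2$ and $\tau=(\beta-\alpha)/2$. Set $c(f_n)=\gamma$ for all $n$, and $c=m+1$ on the rest of $\Fcal$. The Dirac measure at $x_\emptyset$ shows that $c$ is strictly feasible.

\emph{Failure of \textnormal{(ii)} and \textnormal{(iii)}.} Let $U_1,U_2,\dots$ list the finite unions of open intervals with rational endpoints and total length at most $\tau/m$. By Theorem~\ref{T_dst} there is a Lebesgue measurable $s\colon[0,1]\to A$ such that $s(z)$ satisfies \eqref{eq_ind} with $J=\{n\colon z\in U_n\}$. Let $\mu$ be the image of Lebesgue measure under $s$. Then $\mu(A)=1$ and $\int f_n\,d\mu\le\alpha+\tau=\gamma$, so $\mu$ belongs to the null. By Lusin's theorem the range of $s$ contains a Borel set $B$ with $\mu(B)=1$.

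Each finite subset of $[0,1]$ lies in some $U_n$. So on each finite subset of $B$, some $f_n-\gamma$ exceeds $\tau$. By compactness there is $k\in K_c$ with $k\ge\tau$ on $B$ and $k\ge-\gamma$ everywhere. The measurable function $(1+\tau/\gamma)\bm1_B$ is dominated by $1+k/\gamma$, but its $\mu$-expectation exceeds one.

\emph{Failure of \textnormal{(iv)}.} Index the $f_n$ by pairs $(i,j)\in\N^2$. By Fatou's lemma,
\[
h=\frac1\gamma\,\liminf_{i\to\infty}\,\liminf_{j\to\infty}f_{ij}
\]
is an e-variable. (Such iterated limits correspond to the product filters of \citealp{Ka}.) Suppose $h\le1+\liminf_ng_n$ on $A$, with $g_n\in\cone(\Phi_c)$. The other constraints are negative on $A$, so we may assume that $g_n=\sum_{i,j}a_n(i,j)(f_{ij}-\gamma)$, where $a_n$ is a finitely supported positive measure on $\N^2$. Since $g_n(x_\emptyset)\le-\tau a_n(\N^2)$ and $h\ge0$, the total masses are bounded. After passing to a subsequence, $a_n(\{i\}\times\N)\to b_i$ for every $i$, where $\sum_ib_i<\infty$.

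Fix $0<\eps<\tau/(\gamma m)$ and $I$ with $\sum_{i>I}b_i<\eps$. Choose $n_1<n_2<\cdots$ such that $a_{n_r}(\{I<i\le I+r\})<\eps$, and let
\[
J=\{i>I\}\setminus\bigcup_{r\ge1}\big(\supp(a_{n_r})\cap\{i>I+r\}\big).
\]
For each $i>I$, the set $J$ contains $(i,j)$ for all but finitely many $j$. Hence $h(x_J)\ge\beta/\gamma=1+\tau/\gamma$. On the other hand $a_{n_r}(J)<\eps$, so $g_{n_r}(x_J)\le m\eps<\tau/\gamma$ for all $r$. This is a contradiction.
\end{proof}

By Lemma~\ref{L_dom} when (i) holds, and by mixing with the Dirac measure at $x_\emptyset$ in the counterexample, every point is charged. The theorem is therefore unchanged if domination is understood quasi-surely.

\section{Convex constraints and sub-$\psi$ distributions}\label{S_psi}

Now let $\Xcal=\R^d$. For convex constraints a single limit suffices, without any assumption of strict feasibility.

\begin{theorem}\label{T_convex}
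Let $\Phi$ be any set of real convex functions, and suppose that $\Ical$ contains $x\mapsto|x|$. Assume that no closed half-space carries every $\mu\in\Pcal$. Then $\Ecal$ consists of the measurable $h\ge0$ dominated by $1+G$, where $G$ is the finite pointwise limit of a sequence in $\cone(\Phi)$.
\end{theorem}

\begin{proof}
By Jensen's inequality, moving part of a null distribution to its barycenter preserves the constraints. So the set of points charged by members of $\Pfin$ is convex, and it contains the barycenter of $\mu(\,\cdot\mid B)$ whenever $\mu\in\Pcal$ and $\mu(B)>0$. It therefore meets every open half-space, and so equals $\R^d$. For each $x$, fix $\nu_x\in\Pfin$ charging $x$.

Let $h\in\Ecal$. For a finite set $B$ and $n\in\N$, apply Theorem~\ref{T_main}(ii) with counting measure on $B$. We obtain $g_{B,n}\in\cone(\Phi)$ with $g_{B,n}\ge(h\wedge n)-1-1/n$ on $B$. Once $B$ contains the support of $\nu_x$, we have $-2\le g_{B,n}(x)\le2/\nu_x(\{x\})$. So this net has a finite cluster point $G$, which is convex and satisfies $h\le1+G$. Choose a sequence in $\cone(\Phi)$ converging to $G$ on $\mathbb Q^d$. By Theorem~\ref{T_kt} it converges to $G$ everywhere.

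Conversely, a pointwise convergent sequence of convex functions has bounded subgradients at the origin. It therefore has a common minorant $-C(1+|x|)$, and Fatou's lemma gives $\int G\,d\mu\le0$ for $\mu\in\Pcal$.
\end{proof}

For sub-$\psi$ distributions there is a closed formula. Let $\psi\colon\R^d\to[0,\infty]$ be convex and lower semicontinuous, and suppose that
\[
\psi(\lambda)=\tfrac12\lambda^\top\Sigma\lambda+o(|\lambda|^2)\quad(\lambda\to0),\qquad \psi(\lambda)/|\lambda|\to\infty\quad(|\lambda|\to\infty),
\]
where $\Sigma$ is positive definite. This covers the two-sided sub-Gaussian, sub-exponential and sub-gamma conditions. Let $\Pcal$ consist of all $\mu$ with $\int e^{\lambda\cdot x}\mu(dx)\le e^{\psi(\lambda)}$ for every $\lambda$. The one-sided case on the line is Theorem~4.3 of \citet{LRR}. Put $\Lambda=\{\lambda\ne0\colon\psi(\lambda)<\infty\}$ and
\[
k_\lambda(x)=\frac{e^{\lambda\cdot x}-1-\lambda\cdot x}{e^{\psi(\lambda)}-1},\qquad\lambda\in\Lambda.
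\]

\begin{theorem}\label{T_psi}
The e-variables for $\Pcal$ are exactly the measurable $h\ge0$ dominated everywhere by a function
\begin{equation}\label{eq_lk}
H(x)=a+b\cdot x+x^\top Qx+\int_\Lambda k_\lambda(x)\,\rho(d\lambda),
\end{equation}
where $a\ge0$, $b\in\R^d$, $Q$ is positive semidefinite, $\rho$ is a positive measure, and
\[
a+\tr(Q\Sigma)+\rho(\Lambda)=1.
\]
\end{theorem}

\begin{proof}
Comparing Taylor expansions at $\lambda=0$ shows that each $\mu\in\Pcal$ has mean zero and covariance at most $\Sigma$. Hence $\Pcal$ is generated by $\pm x_1,\dots,\pm x_d$ together with $\Phi_1=\{k_\lambda-1\colon\lambda\in\Lambda\}$. Tonelli's theorem then gives $\int H\,d\mu\le1$ for $\mu\in\Pcal$.

For the converse we apply Theorem~\ref{T_mix}. Here $\Xcal^*=\R^d$, (A2) holds with $w=1$, and (A3) holds with $\mu_0=\delta_0$. For $|x|\le R$,
\[
0\le k_\lambda(x)\le\frac{R^2|\lambda|^2e^{R|\lambda|}}{2(e^{\psi(\lambda)}-1)}.
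\]
The right-hand side is bounded in $\lambda$ and tends to zero as $|\lambda|\to\infty$. The $k_\lambda$ are convex, hence equi-Lipschitz on balls. By the Arzel\`a--Ascoli theorem, (A1) holds and $K$ is metrizable.

We identify $K$ by passing to subsequences. If $\lambda_n\to0$ and $\lambda_n/|\lambda_n|\to\theta$, then $k_{\lambda_n}(x)\to q_\theta(x):=(\theta\cdot x)^2/\theta^\top\Sigma\theta$. If $\lambda_n\to\lambda\in\Lambda$, then $\limsup_nk_{\lambda_n}\le k_\lambda$ by lower semicontinuity. If $\lambda_n$ tends to infinity or to a point where $\psi=\infty$, then $k_{\lambda_n}\to0$. So for each $k\in K$, the function $k+1$ is dominated by some $k_\lambda$ or some $q_\theta$. By Theorem~\ref{T_dst} the index can be chosen as a universally measurable function of $k$.

Now let $h$ satisfy \eqref{eq_mix}. Evaluating at $x=0$ gives $a:=1-\pi(K)\ge0$. The image of $\pi$ under the chosen index consists of a measure $\rho$ on $\Lambda$ and a measure $\kappa$ on the unit sphere. With $Q=\int\theta\theta^\top(\theta^\top\Sigma\theta)^{-1}\kappa(d\theta)$ we obtain $h\le H$, and $\tr(Q\Sigma)$ is the total mass of $\kappa$.
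\end{proof}

\section{Minimal complete classes}\label{S_adm}

An e-variable is \emph{admissible} if every e-variable that dominates it q.s.\ equals it q.s. A \emph{minimal complete class} exists precisely when every e-variable is q.s.\ dominated by an admissible one \citep[Lemma~6.2]{LRR}. Theorem~6.5 of that paper establishes this for finitely generated and for one-sided sub-$\psi$ hypotheses under additional assumptions, which are conjectured there to be unnecessary. For finite-dimensional constraints on standard Borel spaces, existence was shown by \citet{C26}.

\begin{theorem}\label{T_adm}
A minimal complete class exists in each of the following cases:
\begin{enumerate}
\item under \textnormal{(A1)--(A3)}, if all mixtures over $K$ are measurable;
\item for every one-sided sub-$\psi$ hypothesis in the sense of \citet[Section~4]{LRR}.
\end{enumerate}
\end{theorem}

Case (i) includes every nonempty finitely generated hypothesis, so the conjecture holds. It also includes the setting of Theorem~\ref{T_psi} and the Glivenko--Cantelli case of Theorem~\ref{T_iff}.

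\begin{proof}
In case (i), let $\Hcal$ consist of the right-hand sides of \eqref{eq_mix} that are nonnegative on $\Xcal^*$, set to zero elsewhere. Order $\Hcal$ pointwise. The supremum of a chain has expectation at most one under each $\nu\in\Pfin$, so by Lemma~\ref{L_dom} the chain has an upper bound in $\Hcal$.

In case (ii), let $\Xcal^*=\{\psi^*<\infty\}$, where $\psi^*$ is the convex conjugate. By Theorem~4.3 and Lemmas~4.2 and~4.6 of \citet{LRR}, this set carries the null, each of its points is charged, and the e-variables are the nonnegative measurable functions dominated on it by a probability mixture of $e^{\lambda x-\psi(\lambda)}$. The mixture is over a compactified interval, to which the integrand extends continuously in $\lambda$. The set $\Hcal$ of these mixtures is thus pointwise compact, and so it contains the supremum of each chain.

In both cases, Zorn's lemma shows that each e-variable is dominated on $\Xcal^*$ by a maximal $H\in\Hcal$. Suppose that an e-variable $h$ dominates $H$ q.s. Since every point of $\Xcal^*$ is charged, $H\le h\le H'$ on $\Xcal^*$ for some $H'\in\Hcal$. Maximality gives $h=H$ on $\Xcal^*$.
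\end{proof}

\begin{example}
Suppose that $\psi$ in Theorem~\ref{T_psi} is the cumulant generating function of a distribution with full support. Every function \eqref{eq_lk} is continuous and has expectation one under this distribution, so none strictly dominates another. The admissible e-variables are therefore exactly the nonnegative functions \eqref{eq_lk}. For $d=1$ and $\psi(\lambda)=\lambda^2/2$, one of them is $x^2$. It vanishes at the origin, so no probability mixture of $e^{\lambda x-\lambda^2/2}$ dominates it. In contrast to the one-sided case, such mixtures do not form a complete class.
\end{example}

\section{Summary and open problems}\label{S_sum}

The representation of e-variables by conic combinations of constraints does not require integrable negative parts. In general the closure cannot be taken in a topology fixed in advance. For strictly feasible moment bounds, the Glivenko--Cantelli property marks exactly when it reduces to pointwise limits and mixtures.

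Theorem~\ref{T_iff} concerns all strictly feasible bounds on a given class. We do not have a comparable combinatorial criterion for a single hypothesis, in particular for one with infinitely many equality constraints. We have also not treated multivariate sub-$\psi$ hypotheses in which $\psi$ grows only linearly in some directions.

\appendix
\section{Some results from convexity and descriptive set theory}

\begin{theorem}[{\citealp[Theorems~28.2, 10.6 and~10.8]{Rock}}]\label{T_kt}
Let $\varphi$ be a finite concave function on a convex set $C\subset\R^\ell$ with $\ri(C)\cap\R^\ell_-\ne\emptyset$. If $\varphi\le0$ on $C\cap\R^\ell_-$, then there is $a\in\R^\ell_+$ with $\varphi(z)\le a\cdot z$ on $C$.

A pointwise bounded family of real convex functions on $\R^d$ is uniformly bounded and equi-Lipschitz on balls. A sequence of such functions that has finite limits on a dense set converges locally uniformly.
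\end{theorem}

A sequence $(f_n)$ is \emph{$\sigma$-independent on $A$} if there are $\alpha<\beta$ such that for every $J\subset\N$ some $x_J\in A$ satisfies \eqref{eq_ind}.

\begin{theorem}[{\citealp[Theorem~1.3]{vH}}]\label{T_vh}
A countable uniformly bounded class of measurable functions on a standard Borel space $A$ is Glivenko--Cantelli on $A$ if and only if it contains no $\sigma$-independent sequence.
\end{theorem}

\begin{theorem}[{\citealp[Theorem~3F]{BFT}}]\label{T_bft}
Let $\Xcal$ be Polish. Suppose that the closure of $\Psi\subset\R^\Xcal$ is compact and consists of functions of the first Baire class. Then each element of the closure is the pointwise limit of a sequence in $\Psi$.
\end{theorem}

\begin{theorem}[{\citealp[Section~13, Theorems~18.1, 21.10 and~24.15]{Ke}}]\label{T_dst}
Countably many Borel functions on a standard Borel space are continuous for some Polish topology generating its $\sigma$-algebra. A Borel subset of a product of two standard Borel spaces, all of whose vertical sections are nonempty, admits a universally measurable selector. A real function on a Polish space is of the first Baire class if and only if its restriction to each nonempty closed set has a point of continuity.
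\end{theorem}

\end{document}
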